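# A Short Proof and a Correction of the Large Sample Theory for a Confirmatory Dynamic Factor Model of Returns in Different Time Zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linton, Tang and Wu estimate a factor model for daily returns in three time zones by a restricted EM algorithm, QML-all-res. Their main theorem says that it is asymptotically equivalent to OLS on the true factors. We show that this is false as stated, for their estimator and for every other, because returns reveal the scale of a factor only to within $T^{-1/2}$. The equivalence becomes true when OLS is applied to factors normalised in the sample. We give a short, self-contained proof of this version that uses neither of their two auxiliary estimators. The idiosyncratic variances keep the limit law originally claimed, the loadings acquire an explicit extra variance, and the variance of the autoregressive coefficient changes.

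**Keywords:** Confirmatory Factor Models; EM Algorithm; Quasi Maximum Likelihood; Normalisation; Time-Zone Differences.

**JEL classification:** C13; C32; C55.

## 1 Introduction

Asian, European and American markets close at different hours, so their daily returns cover overlapping windows of news. Linton, Tang and Wu (2022, henceforth LTW) turn this overlap into zero and equality restrictions on a large factor model. Their main result, Theorems 2 and 3, is that the resulting QML-all-res estimator behaves like the infeasible OLS estimator that observes the factors.

That result cannot be proved as stated. The model normalises the population moments of the factors, whereas an estimator can only normalise their sample moments. The two differ by $O_p(T^{-1/2})$ however many stocks there are. We prove that this obstruction is real (Proposition 2), and then that it is the only first-order difference from OLS (Theorems 1 and 2).

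| Statement in LTW | Outcome |
|---|---|
| Theorems 2(ii), 2(iv), 3(ii): idiosyncratic variances | Proved with the stated rates and limit law |
| Theorems 2(i), 3(i): loadings | False for every estimator; proved after normalising the factors in the sample |
| Theorem 2(iii): autoregressive coefficient $\phi$ | False for every estimator if $\phi\ne0$; proved after the same normalisation |
| Theorem 3(iii): limit law for $\phi$ | Proved at $\phi=0$; in general the converged algorithm has a different variance, given in closed form |

LTW proceed through three estimators. They analyse a just-identified estimator under 196 selected restrictions, expand a second estimator (QML-minus) uniformly, and then pass to the EM iterates. We study the EM algorithm directly, using three facts.

1. EM decreases a single objective function, so every iterate fits the common component well.
2. Loadings that fit well and obey the restrictions are correct up to a 15-dimensional family of rotations. This follows from a dimension count.
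3. At a fixed point, adding the E-step and M-step equations bounds the distance to OLS by the square of the estimation error.

Apart from the correction, we depart from LTW in three ways.

- We make explicit some conditions that their assumptions leave open (Section 2.2).
- Our bound that is uniform over stocks needs $(\log N)^\kappa/T\to0$ for a constant $\kappa>1$, which is stronger than their $\log N/T\to0$. Our other results need no such condition.
- We do not analyse QML-minus. The converged algorithm is covered from any consistent start, and we construct one. Finitely many iterations are covered under a stated rate for the start.

We have not examined the online supplement of LTW, and nothing below depends on it.

### 1.1 Literature Review

Likelihood theory for large factor models is due to Doz, Giannone and Reichlin (2012) and Bai and Li (2012, 2016). Barigozzi and Luciani (2022) treat the EM algorithm. Bai and Ng (2020) simplify the theory of principal components. Barigozzi (2024) gives a simpler route to the equivalence of unrestricted QML and OLS. He assumes that the sample second moment of the factors equals the identity, so the obstruction above does not arise.

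It is known that normalisation affects inference. Barigozzi and Gersing (2026) show that sample-dependent constraints distort the asymptotic variance of principal components. Cui and Xu (2025) compare identification schemes in generalised factor models. Cui and Xu (2026a) prove local strong convexity in block-structured models, and Cui and Xu (2026b) identify the nearly flat directions of a high-dimensional marginal likelihood. Our third fact is a local convexity argument of this kind. We know of no earlier correction or alternative proof of the LTW theorem.

We borrow several devices:

- the coordinate-descent view of EM (Neal and Hinton, 1998) and the limit-point argument of Wu (1983);
- parameter expansion (Liu, Rubin and Wu, 1998);
- the operator-norm proof of consistency (see Moon and Weidner, 2017);
- generalised canonical correlations (Carroll, 1968);
- the two-point method (Le Cam, 1973).

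### 1.2 Roadmap and Notation

Sections 2 and 3 describe the model and the estimator. Section 4 states the results, and the Appendix proves them.

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{op}$ for the operator norm, and $\|X\|_N:=\|X\|/\sqrt N$. The long-run variance of a stationary process is denoted by $\operatorname{lrv}$. Constants $C$ may change from line to line. Limits are taken as $N,T\to\infty$, and
$$\rho:=N^{-1/2}+T^{-1/2}.$$
The relation $a\lesssim b$ means $a\le O_p(1)\,b$ with probability tending to one. The $O_p(1)$ and $o_p(1)$ terms in the Appendix do not depend on the stock, the iteration or the limit point, except where one of these is said to be fixed.

## 2 Model

### 2.1 Setup

Number the market closes $m=1,\dots,6T$ in the order Asia, Europe, America, Asia, and so on. Each continent has $N$ stocks. At close $m$, stock $j$ of the closing continent returns $b_{m,j}^\top x_m$ plus an idiosyncratic error, where
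$$x_m=(g_m,g_{m-1},g_{m-2},c_m)^\top,\qquad g_m=\phi g_{m-1}+\eta_m,\qquad b_{m+3,j}=b_{m,j}.$$
Here $g_m$ is the global factor and $c_m$ the continental factor.

### 2.2 The Two-Day Representation

Six closes form one time unit. Put $f_t:=(g_{6t},\dots,g_{6t-7},c_{6t},\dots,c_{6t-5})^\top\in\mathbb R^{14}$, and let the selection matrix $L_k$ satisfy $L_kf_t=x_{6(t-1)+k}$ for $k=1,\dots,6$. Then
$$y_t=\Lambda_0f_t+e_t,\qquad\text{or, with one row per }t,\qquad Y=F\Lambda_0^\top+E.$$
The $k$th row block of $\Lambda_0$ is $B_kL_k$, where $B_k=B_{k+3}$ has rows $b_{k,j}^\top$. Let $\mathcal L$ be the linear space of all $6N\times14$ matrices of this form.

A stock is a pair $i=(k,j)$ with $k\le3$. It occupies column $Y_i$ on the first day and column $Y_{i'}$, with $i'=(k+3,j)$, on the second.

Let $\Phi_n(\varphi)$ be the $n\times n$ matrix with entries $\varphi^{|a-b|}/(1-\varphi^2)$. Put
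$$M(\varphi):=\operatorname{diag}(\Phi_8(\varphi),I_6),\qquad M_0:=M(\phi),\qquad S:=F^\top F/T.$$
Finally, let $\Xi:=\mathbb E[e_te_t^\top]$, $D_0:=\operatorname{diag}(\Xi)$ and $w_t:=N^{-1/2}\Lambda_0^\top D_0^{-1}e_t$.

**Assumption 1.** The process $\{e_t\}$ is strictly stationary, centred and independent of the factors. The absolute row sums of $\Xi$ are bounded. Stock $i$ has the same variance $\sigma_i^2\in[2/C_0,C_0/2]$ on both days. The loadings and errors of a given stock do not change with $N$.

**Assumption 2.** We have $|\phi|<1$. The $\eta_m$ are strictly stationary and uncorrelated, with mean zero and variance one, and $g$ is the stationary solution. The $c_m$ are i.i.d. with mean zero and variance one, and are independent of $g$.

**Assumption 3.** For some $r_1\in(0,2]$, every coordinate $\xi$ of $e_t$, $w_t$, $\eta_m$ and $c_m$ satisfies $\mathbb E\exp(|\xi|^{r_1}/C)\le C$. For some $r_2>0$, the processes $\{e_t\}$ and $\{g_m\}$ have strong mixing coefficients at most $\exp(-h^{r_2}/C)$ at lag $h$. We set $\kappa:=2/r_1+1/r_2$.

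**Assumption 4.** We have $\|b_i\|\le C$, and $\lambda_{\min}(B_k^\top B_k/N)\ge1/C$ for $k=1,2,3$ and large $N$.

These are conditions of LTW with three points made explicit. First, their identity $\mathbb E[f_tf_t^\top]=M_0$ presupposes the stationarity and uncorrelatedness in Assumption 2. Second, they state mixing series by series but apply it to products of series and to $w_t$, so we impose it jointly.

Third, they impose a rank condition only on $\Lambda_0$ as a whole, which does not identify the model. For example, take Gaussian factors and $\phi=0$, and let only Asia load on the global factor of the Asian sub-period. That factor can be rotated into the Asian continental factor without changing the law of the returns, although $\Lambda_0$ may have full rank. We therefore impose the rank condition continent by continent.

We do not need their Assumption 5 (linear conditional means) or Assumption 8 (central limit theorems).

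### 2.3 Rotations that Preserve the Restrictions

Let $\mathcal H$ be the set of $14\times14$ matrices $A$ that act on $f_t$ by
$$g_m\mapsto a_mg_m,\qquad c_m\mapsto u_m^\top(g_m,g_{m-1},g_{m-2})^\top+d_mc_m,$$
with coefficients of period three in $m$. Thus $L_kA=K_k(A)L_k$, where
$$K_k(A)=K_{k+3}(A)=\begin{pmatrix}\operatorname{diag}(a_k,a_{k-1},a_{k-2})&0\\ u_k^\top&d_k\end{pmatrix}.$$
The set $\mathcal H$ is a 15-dimensional space of triangular matrices. It is closed under products and, where they exist, inverses. Moreover, $\Lambda A\in\mathcal L$ whenever $\Lambda\in\mathcal L$ and $A\in\mathcal H$. We write $\mathcal H_+$ for its elements with positive diagonal.

## 3 Estimation

### 3.1 The QML Objective Function

The parameter is $\theta=(\Lambda,D,M)$, with $\Lambda\in\mathcal L$ and $M=M(\varphi)$ for some $|\varphi|<1$. The matrix $D$ lies in the set $\mathcal D$ of diagonal matrices whose entries belong to $[1/C_0,C_0]$ and agree across the two days. Maximising the quasi-likelihood amounts to minimising
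$$\mathcal Q(\theta):=\log|\Sigma|+\operatorname{tr}(\Sigma^{-1}Y^\top Y/T),\qquad\Sigma:=\Lambda M\Lambda^\top+D.$$

### 3.2 QML-All-Res

The E-step computes
$$V=(M^{-1}+\Lambda^\top D^{-1}\Lambda)^{-1},\qquad X=YD^{-1}\Lambda V,\qquad\bar S=X^\top X/T+V.\tag{3.1}$$
Put $\bar S_k:=\frac12(L_k\bar SL_k^\top+L_{k+3}\bar SL_{k+3}^\top)$, and let $\lambda_l^{+\top}$ denote row $l$ of the updated loading matrix. The M-step computes
$$\begin{aligned}
b_i^+&=\bar S_k^{-1}(L_kX^\top Y_i+L_{k+3}X^\top Y_{i'})/(2T),\\
\sigma_i^{2,+}&=\tfrac12\sum_{l\in\{i,i'\}}\big\{\|Y_l-X\lambda_l^+\|^2/T+\lambda_l^{+\top}V\lambda_l^+\big\},\\
\phi^+&=\arg\min_{|\varphi|<1}\big\{\log|M(\varphi)|+\operatorname{tr}(M(\varphi)^{-1}\bar S)\big\}.
\end{aligned}\tag{3.2}$$
The last problem is strictly convex. Its first-order condition is
$$\frac{\varphi}{1-\varphi^2}+\varphi\sum_{l=2}^7\bar S_{ll}=\sum_{l=1}^7\bar S_{l,l+1},\tag{3.3}$$
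so $\phi^+$ is Lipschitz in $\bar S$.

We truncate $\sigma_i^{2,+}$ to $[1/C_0,C_0]$, as LTW do for their preliminary estimator. Theorem 1(iv) gives a condition under which the truncation never binds. *QML-all-res*, written $\hat\theta^*$, is any limit point of the iterates $\theta^{(p)}$.

The algorithm is coordinate descent on one function. For $X$ of size $T\times14$ and $V>0$, define
$$\begin{aligned}
\mathcal F(X,V;\theta):={}&\mathcal F_0(X\Lambda^\top,D)+\operatorname{tr}(V\Lambda^\top D^{-1}\Lambda)+\operatorname{tr}(M^{-1}X^\top X/T)\\
&+\big\{\operatorname{tr}(M^{-1}V)-\log|M^{-1}V|-14\big\},
\end{aligned}\tag{3.4}$$
where $\mathcal F_0(\chi,D):=\log|D|+\|(Y-\chi)D^{-1/2}\|^2/T$. The three terms after $\mathcal F_0$ are nonnegative. Direct differentiation shows that (3.1) minimises $\mathcal F$ over $(X,V)$, with minimum $\mathcal Q(\theta)$. It also shows that the truncated M-step is the unique minimiser over $\theta$. No distributional assumption is involved.

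To *rotate by* $A\in\mathcal H$ is to replace
$$(X,V,\Lambda,M)\quad\text{by}\quad(XA^{-\top},\ A^{-1}VA^{-\top},\ \Lambda A,\ A^{-1}MA^{-\top}).$$
This preserves $\mathcal F$, and it commutes with the E-step and with the updates of $\Lambda$ and $D$.

### 3.3 The Starting Value

Call a start *consistent* if $D^{(0)}\in\mathcal D$, if $M^{(0)}>0$ and its inverse are $O_p(1)$, and if
$$\|\Lambda^{(0)}A_0-\Lambda_0\|_N=o_p(1)$$
for some $A_0\in\mathcal H_+$ such that $A_0$ and $A_0^{-1}$ are $O_p(1)$. The start of LTW qualifies to the extent that it is consistent, as they assert. The following construction makes our theory independent of that assertion.

1. For $m=1,\dots,5$, stack the returns at closes $m,m+3,\dots,m+6T-6$ as rows. Let $P_m$ project onto the four leading left singular vectors of this matrix.
2. For $m=1,2,3$, estimate $(g_m,g_{m+3},\dots)$ by the leading eigenvector of $P_m+P_{m+1}+P_{m+2}$, scaled to unit mean square.
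3. Regress each continent's returns on $(\hat g_m,\hat g_{m-1},\hat g_{m-2})$, where these are available, to obtain its global loadings. Take its continental loadings from the first principal component of the residuals, again scaled to unit mean square.

Set $D^{(0)}=I$ and $M^{(0)}=I$. Six signs remain, and we fix them by the known column signs of LTW's Assumption 4. Precisely, for the first and the fourth column of each $B_k$, we suppose that a known bounded vector (for instance a vector of ones) has inner product at least $N/C$ with that column.

**Proposition 1.** *Under Assumptions 1–4 and known column signs, this start is consistent.*

## 4 Large Sample Theories

For $A\in\mathcal H_+$, let $b_i^{ols}(A)$, $\sigma_i^{2,ols}$ and $\phi^{ols}(A)$ be the output of (3.2) when $X=FA^\top$ and $V=0$. These are the infeasible OLS estimators based on the factors $Af_t$. The estimators in LTW have $A=I$; in that case we drop the argument and write $\Lambda^{ols}$ for the loading matrix. The variance $\sigma_i^{2,ols}$ does not depend on $A$, and $b_i^{ols}(A)=K_k(A)^{-\top}b_i^{ols}$.

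### 4.1 Equivalence to OLS on the True Factors Is Impossible

Take Gaussian factors and i.i.d. $N(0,\sigma^2)$ errors. Fix loadings satisfying Assumption 4 such that some stock has coefficient $b\neq0$ on $g_m$. For $s\in[1,2]$, let $P_s$ be the model in which all global loadings are multiplied by $s$.

**Proposition 2.** *Let $\hat b$ and $\hat\phi$ be any functions of the returns, and let $N$ depend on $T$ in any way. Each of the following fails under $P_s$ for a set of $s$ of positive measure:*

(a) *$\hat b-b^{ols}=o_p(T^{-1/2})$;*

(b) *$\hat\phi-\phi^{ols}=o_p(T^{-1/2})$, provided $\phi\ne0$;*

(c) *$\sqrt T(\hat b-sb)\xrightarrow{d}N(0,\sigma^2/2)$, provided $\sigma\le|b|/20$.*

The loadings can be chosen so that every $P_s$ meets the assumptions of LTW, and the proof also covers their zero initial condition for $g$. With $N=T$, their Theorems 2(i), 2(iii) and 3(i) assert (a), (b) and (c) for every $s$. Those statements are therefore false, whichever starting value and however many iterations are used.

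### 4.2 QML-All-Res

Define
$$J(A,\varphi;\bar S):=\log|M(\varphi)|-2\log|\det A|+\operatorname{tr}\big(M(\varphi)^{-1}A\bar SA^\top\big).$$
By Lemma 3 below, with probability tending to one $J(\cdot,\cdot;S)$ has exactly one stationary point $(A_T,\phi_T)$ in $\mathcal H_+\times(-1,1)$. It satisfies $A_T=I+O_p(T^{-1/2})$ and $\phi_T=\phi^{ols}(A_T)$.

The vectors $A_Tf_t$ are the *factors normalised in the sample*. The global factor is rescaled. Each continental factor is replaced by its standardised residual from a regression on the three global values in its window.

**Theorem 1.** *Suppose that Assumptions 1–4 hold and the start is consistent. With probability tending to one the iterates have limit points, and each is a fixed point of the algorithm. Every limit point satisfies the following.*

(i) *For each fixed $i$,*
$$\|\hat b_i^*-b_i^{ols}(A_T)\|+|\hat\sigma_i^{2,*}-\sigma_i^{2,ols}|=O_p(N^{-1}+T^{-1}).$$

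(ii) *$|\hat\phi^*-\phi^{ols}(A_T)|=O_p(N^{-1}+T^{-1})$.*

(iii) *$\|\hat D^*-D_0\|_N=O_p(N^{-1}+T^{-1/2})$.*

(iv) *If $(\log N)^\kappa/T\to0$, the maximum over $i$ of the left side in* (i) *is $O_p(N^{-1}+\Delta)$, where*
$$\Delta:=\rho\,\Big\{\sqrt{\log N/T}+\log^\kappa(NT)/T\Big\}=o(T^{-1/2}).$$
*In this case, with probability tending to one, no variance is truncated at any iteration. If $N\log N/T^2\to0$, then $\Delta=o(T^{-1/2}\wedge N^{-1/2})$.*

*Suppose in addition that $\|\Lambda^{(0)}A_0-\Lambda^{ols}\|_N=O_p(\delta)$ for some $\delta\le\rho$, and that $\|D^{(0)}-D_0\|_N=O_p(\rho)$. Then* (i)–(iv) *hold for each fixed iterate $p\ge1$, with $A_0$ in place of $A_T$ and with $O_p(\delta)$ added to the bounds for the loadings and for $\phi$.*

This is Theorem 2 of LTW with $A_Tf_t$ in place of $f_t$. Their condition $N\log^3N/T^2\to0$ implies both conditions in (iv). The last statement shows that finitely many iterations keep the normalisation of the start, whereas the converged algorithm adopts that of the sample.

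For the limit laws, write $b_i=(b_i^{G\top},\beta_i)^\top$ with $b_i^G\in\mathbb R^3$. Put $\Phi_3:=\Phi_3(\phi)$ and $M_4:=\operatorname{diag}(\Phi_3,1)$. The OLS variance obtained by LTW is
$$\mathcal V_i:=(2M_4)^{-1}\operatorname{lrv}(L_kf_te_{t,i}+L_{k+3}f_te_{t,i'})\,(2M_4)^{-1}.$$
Differentiate $J/2$ with respect to $(\log a_1,\log a_2,\log a_3,\varphi)$ at $(I,\phi)$. Let $\mathbf s_t$ be the gradient when $\bar S=f_tf_t^\top$, and let $\mathcal J$ be the Hessian when $\bar S=M_0$; it is displayed in (A.2). Put $\mathcal T:=\mathcal J^{-1}\operatorname{lrv}(\mathbf s_t)\mathcal J^{-1}$. Let $\mathcal T_k$ be its submatrix for $(\log a_k,\log a_{k-1},\log a_{k-2})$, and define
$$\mathcal N_i:=\begin{pmatrix}\operatorname{diag}(b_i^G)\,\mathcal T_k\operatorname{diag}(b_i^G)+\frac12\beta_i^2\Phi_3^{-1}&0\\0&\frac18\beta_i^2\operatorname{var}(c_m^2)\end{pmatrix}.$$

**Theorem 2.** *Suppose that Assumptions 1–4 hold, the start is consistent, and $\sqrt T/N\to0$. For each fixed $i$:*

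(i) *$\sqrt T(\hat b_i^*-b_i)\xrightarrow{d}N(0,\mathcal V_i+\mathcal N_i)$, whereas $\sqrt T(\hat b_i^*-K_k(A_T)^{-\top}b_i)\xrightarrow{d}N(0,\mathcal V_i)$.*

(ii) *$\sqrt T(\hat\sigma_i^{2,*}-\sigma_i^2)\xrightarrow{d}N\big(0,\tfrac14\operatorname{lrv}(e_{t,i}^2+e_{t,i'}^2)\big)$.*

(iii) *$\sqrt T(\hat\phi^*-\phi)\xrightarrow{d}N(0,\mathcal T_{44})$. If the $\eta_m$ are i.i.d. and $q:=\phi^2$, then*
$$\mathcal T_{44}=\frac{(1-q)^4}{4(21-9q-5q^2)^2}\sum_{m=1}^6\left[\frac{\{h_m+2q(5+2q)\omega_m\}^2}{1-q}+q\operatorname{var}(\eta_1^2)\Big\{(5+2q)\omega_m-\frac{n_m}{1-q}\Big\}^2\right],$$
*where*
$$\begin{aligned}h&=(6+3q,\ 6+q,\ 6+2q,\ 6+3q,\ 6+q,\ 12+4q),\\ n&=(q,1,1,q,1,2),\qquad\omega=(q^4,q^3,q^2,q,1,q^5)/(1-q^6).\end{aligned}$$

Part (ii) is Theorem 3(ii) of LTW. In part (iii), $\mathcal T_{44}$ and their variance $v$ both equal $9/49$ at $\phi=0$. For Gaussian innovations, expanding the two formulas gives $\mathcal T_{44}-v=-37\phi^2/3087+O(\phi^4)$.

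Part (i) says that their standard errors are valid for the loadings on the sample-normalised factors, but too small for the loadings themselves. With Gaussian factors and errors uncorrelated across days, a continental loading has asymptotic variance $\sigma_i^2/2+\beta_i^2/4$ instead of $\sigma_i^2/2$. For their Brazilian Small-Value index, $\hat\beta_i=0.788$, $\hat\sigma_i^2=0.053$ and $T=1179$. Treating the standardised returns as the data, the standard error rises from $0.005$ to $0.012$.

## Appendix: Proofs

### A.1 Sampling Errors

We use two results on strongly mixing sequences. Let $\{\xi_t\}$ be centred and stationary, with mixing rate as in Assumption 3 and $\mathbb E\exp(|\xi_t|^{r_1/2}/C)\le C$. Theorem 1 and Remarks 1–2 of Merlevède, Peligrad and Rio (2011) give, for large $T$ and $x\ge\sqrt T$,
$$P\Big(\Big|\sum_{t\le T}\xi_t\Big|\ge x\Big)\le Te^{-x^{1/\kappa}/C}+2e^{-x^2/(CT)}.\tag{A.1}$$
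Theorem 1.7 of Ibragimov (1962) gives $T^{-1/2}\sum_t\xi_t\xrightarrow{d}N(0,\operatorname{lrv}(\xi_t))$.

Both apply to any centred product of two coordinates of $(f_t,e_t,w_t)$. Indeed, $g_m=\sum_{h\ge0}\phi^h\eta_{m-h}$ inherits the tail bound of $\eta_m$, and mixing coefficients of independent processes are subadditive.

Let $W$ have rows $w_t^\top$, and put $\hat\Xi:=E^\top E/T$. Define
$$\nu_i:=\sum_{l\in\{i,i'\}}\Big\{\frac{\|F^\top E_l\|}T+\frac{\|W^\top E_l-\mathbb E[W^\top E_l]\|}T+|\hat\Xi_{ll}-\Xi_{ll}|+\|\hat\Xi_{\cdot l}-\Xi_{\cdot l}\|_N\Big\}.$$
Also define $R_0:=(Y-F\Lambda^{ols\top})^\top F/T$, with rows $R_{0,l}^\top$.

**Lemma 1.**

(i) *$\mathbb E\nu_i^4\le C/T^2$, and $\max_i\nu_i\lesssim\sqrt{\log N/T}+\log^\kappa(NT)/T$.*

(ii) *$\|S-M_0\|\lesssim T^{-1/2}$, $\|W\|^2\lesssim T$, and $\|E\|_{op}^2=o_p(NT)$.*

(iii) *For $l\in\{i,i'\}$, $\|b_i^{ols}-b_i\|+\|R_{0,l}\|\lesssim\nu_i$. Also $|\sigma_i^{2,ols}-\frac12(\hat\Xi_{ii}+\hat\Xi_{i'i'})|\lesssim\nu_i^2$.*

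(iv) *$\|\Lambda_0^\top D_0^{-1}R_0\|/N\lesssim\rho^2$.*

*Proof.* Integrating (A.1) bounds the fourth moment of each sample average by $C/T^2$. A union bound over $O(N^2)$ averages bounds their maximum. This gives (i) and the first claim of (ii). Next, $\mathbb E\|w_t\|^2\le C$, and
$$\|E\|_{op}^2/T\le\|\Xi\|_{op}+\|\hat\Xi-\Xi\|\lesssim1+NT^{-1/2}.$$

Part (iii) follows from the OLS formula
$$b_i^{ols}-b_i=S_k^{-1}(L_kF^\top E_i+L_{k+3}F^\top E_{i'})/(2T)$$
and from $R_0=E^\top F/T-(\Lambda^{ols}-\Lambda_0)S$.

By the same two formulas, each entry of $\Lambda_0^\top D_0^{-1}R_0$ combines, with $O_p(1)$ coefficients, boundedly many entries of vectors $F^\top Ev/T$. Here $v$ is nonrandom with bounded entries. By independence and Cauchy–Schwarz,
$$\mathbb E\|F^\top Ev\|^2\le v^\top\Xi v\sum_{t,t'}|\mathbb E[f_t^\top f_{t'}]|\le CNT.$$
This gives (iv), since $(NT)^{-1/2}\le\rho^2$. ∎

### A.2 Rotations

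**Lemma 2.** *Let $\Lambda\in\mathcal L$.*

(i) *$\operatorname{dist}(Z,\mathcal H)\le C\|\Lambda_0Z-\Lambda\|_N$ for every $14\times14$ matrix $Z$.*

(ii) *Suppose that $\|\Lambda H-\Lambda_0\|_N\le\epsilon$ with $\epsilon$ small enough. Then there is an invertible $A\in\mathcal H$ such that $Z:=A^{-1}H-I$ satisfies $\|Z\|\le C\epsilon$ and $\|Z\|\le2\operatorname{dist}(Z,\mathcal H)$. In particular, $\|\Lambda A-\Lambda_0\|_N\le C\epsilon$.*

*Proof.* (i) Multiply block $k$ of $\Lambda_0Z-\Lambda$ by $(B_k^\top B_k)^{-1}B_k^\top$. By Assumption 4, $C\|\Lambda_0Z-\Lambda\|_N$ dominates
$$\min_{K_{k+3}=K_k}\Big(\sum_{k=1}^6\|L_kZ-K_kL_k\|^2\Big)^{1/2},$$
where the minimum is over $4\times4$ matrices. This is a seminorm in $Z$ that does not depend on $N$. It therefore suffices to show that its kernel is $\mathcal H$.

The kernel contains $\mathcal H$. Conversely, let $Z$ be in the kernel. Then $Z$ sends each coordinate of $x_k$ to a combination of coordinates of $x_k$. For $m=1,2,3$, the only coordinate common to $x_m$, $x_{m+1}$ and $x_{m+2}$ is $g_m$, so $Z$ merely rescales $g_m$. Since $K_{k+3}=K_k$, this determines the first three rows of every $K_k$, and $Z\in\mathcal H$.

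(ii) The singular values of $\Lambda_0$ are of order $\sqrt N$, so $H$ is invertible. If $K\in H^{-1}\mathcal H$, then $\Lambda HK\in\mathcal L$, and (i) gives $\operatorname{dist}(K,\mathcal H)\le C\epsilon\|K\|$. The orthogonal projection of $H^{-1}\mathcal H$ into $\mathcal H$ is therefore injective. Both spaces have dimension 15, so it is onto.

Choose $K=H^{-1}A$ that projects to $I$. Then $K-I$ is orthogonal to $\mathcal H$ and has norm at most $C\epsilon$. The claims follow from $Z=K^{-1}-I=-(K-I)+O(\|K-I\|^2)$. ∎

**Lemma 3.** *For symmetric $\bar S$ near $M_0$, the function $J(\cdot,\cdot;\bar S)$ has exactly one stationary point in $\mathcal H_+\times(-1,1)$. This point is smooth in $\bar S$, and it equals $(I,\phi)$ at $\bar S=M_0$.*

*Proof.* The function $J$ is the sum of three continental parts and a global part. Continental part $k$ is
$$-4\log d_k+2(u_k^\top,d_k)\,\bar S_k\,(u_k^\top,d_k)^\top.$$
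It is strictly convex, and its minimiser gives the standardised regression residual described in Section 4.2.

The global part is
$$-\log(1-\varphi^2)-4\log a_1-6\log a_2-6\log a_3+\operatorname{tr}\big(\Phi_8(\varphi)^{-1}A_g\bar S_gA_g\big),$$
where the subscript $g$ denotes the leading $8\times8$ block. The matrix $\Phi_8(\varphi)^{-1}$ is tridiagonal, with diagonal $(1,1+\varphi^2,\dots,1+\varphi^2,1)$ and off-diagonal entries $-\varphi$.

First take $\bar S=M_0$. Write $\alpha_k=a_k/\sqrt{1-\phi^2}$, $\mu=\varphi^2$ and $\pi=\varphi\phi$. The trace equals
$$(2+2\mu)\alpha_1^2+(3+2\mu)(\alpha_2^2+\alpha_3^2)-2\pi(2\alpha_1\alpha_2+2\alpha_1\alpha_3+3\alpha_2\alpha_3).$$
For fixed $\varphi$, the global part is strictly convex in the $\alpha_k$ and symmetric in $\alpha_2,\alpha_3$. A stationary point therefore has $\alpha_2=\alpha_3=\alpha$ and $\alpha_1=r\alpha$ with $r>0$, and it solves
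$$\alpha^2(3+2\mu-3\pi-2\pi r)=3,\qquad\alpha^2\{(1+\mu)r^2-2\pi r\}=1,\qquad\frac{\varphi}{1-\mu}+\alpha^2\varphi(4+2r^2)=\alpha^2\phi(3+4r).$$
Eliminating $\alpha$ gives
$$\pi(4r-3)=3(1+\mu)r^2-3-2\mu,\qquad\pi\{3(1-\mu)+2(2-\mu)r\}=\mu\{4(1-\mu)+(3-\mu)r^2\}.$$
Eliminating $\pi$ gives
$$(r-1)\big\{(12-6\mu-2\mu^2)r^2+(21+3\mu-14\mu^2)r+3(1-\mu)(3-2\mu)\big\}=0.$$
The braces are positive, so $r=1$. It follows in turn that $\pi=\mu$, $\alpha^2(1-\mu)=1$, $\varphi=\phi$ and $a_k=1$.

At this point, with $q=\phi^2$,
$$\mathcal J=\frac1{1-q}\begin{pmatrix}4&-2q&-2q&0\\-2q&6-q&-3q&-\phi\\-2q&-3q&6-q&-\phi\\0&-\phi&-\phi&\frac{7-5q}{1-q}\end{pmatrix}.\tag{A.2}$$
The row vector $\ell:=\big(\frac{\phi q}{1-q},\frac\phi{1-q},\frac\phi{1-q},2(3+q)\big)$ satisfies
$$\ell\mathcal J=\Big(0,\,0,\,0,\,\frac{2(21-9q-5q^2)}{(1-q)^2}\Big).\tag{A.3}$$
The leading $3\times3$ block of $\mathcal J$ is strictly diagonally dominant, so $\mathcal J$ is nonsingular. The implicit function theorem gives a smooth, locally unique solution for $\bar S$ near $M_0$.

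It remains to confine all stationary points to a fixed compact set. Summing the equations for the $\log a_k$ shows that the trace equals 8. Since $\bar S_g\ge I/C$ and the diagonal of $\Phi_8(\varphi)^{-1}$ is at least one, the $a_k$ are bounded. The equation for $\log a_k$ says that $a_k$ times a bounded number equals 2 or 3, so $a_k$ is bounded below. The equation for $\varphi$ bounds $\varphi/(1-\varphi^2)$. Hence all stationary points tend to $(I,\phi)$ as $\bar S\to M_0$, and local uniqueness completes the proof. ∎

### A.3 One EM Step

**Lemma 4.** *Let $D\in\mathcal D$, let $M>0$ with $M^{-1}=O_p(1)$, and suppose that*
$$\varepsilon:=\rho+\|\Lambda-\Lambda_0\|_N+\|D-D_0\|_N=o_p(1).$$
*Write the E-step as $X=F(I+Z)^\top+U$ with $F^\top U=0$, and put $\Gamma:=\Lambda-\Lambda^{ols}$. Then:*

(i) *$\|\Lambda_0^\top D_0^{-1}(\Gamma+\Lambda_0Z)\|/N\lesssim\varepsilon^2$, and hence $\|Z\|\lesssim\|\Gamma\|_N+\varepsilon^2\lesssim\varepsilon$.*

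(ii) *$\|U^\top U/T+V\|\lesssim\varepsilon^2$, and $\|U^\top E_l/T\|\lesssim\varepsilon(\varepsilon+\nu_i)$ for $l\in\{i,i'\}$.*

(iii) *$\|\bar S-S\|\lesssim\|Z\|+\varepsilon^2$, and $\|b_i^+-b_i^{ols}\|\lesssim\|Z\|+\varepsilon(\varepsilon+\nu_i)$.*

(iv) *Before truncation, $|\sigma_i^{2,+}-\sigma_i^{2,ols}|\lesssim\varepsilon(\varepsilon+\nu_i)(1+\nu_i)$.*

*Proof.* Write $D^{-1}\Lambda=D_0^{-1}\Lambda_0+\Theta$. The rows of $\Lambda_0$ are bounded, so $\|\Theta\|_N\lesssim\varepsilon$. Consequently $\|V^{-1}-\Lambda_0^\top D_0^{-1}\Lambda_0\|\lesssim N\varepsilon$ and $\|V\|\lesssim1/N$. Lemma 1 gives $\|\Gamma\|_N+\|R_0\|_N\lesssim\varepsilon$.

(i) Regress $X=YD^{-1}\Lambda V$ on $F$, and use $Y^\top F/T=\Lambda^{ols}S+R_0$. This yields the identity
$$V^{-1}Z=\Lambda^\top D^{-1}(R_0S^{-1}-\Gamma)-M^{-1}.$$
Hence $\|Z\|\lesssim\varepsilon$. Replacing $V^{-1}$ by $\Lambda_0^\top D_0^{-1}\Lambda_0$ and $D^{-1}\Lambda$ by $D_0^{-1}\Lambda_0$ costs $O_p(N\varepsilon^2)$. Now apply Lemma 1(iv).

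(ii) Let $P_F$ project onto the columns of $F$. Then
$$U=(I-P_F)ED^{-1}\Lambda V=(I-P_F)(\sqrt N\,W+E\Theta)V.$$
Thus $\|U\|^2/T\lesssim1/N+\varepsilon^2\|E\|_{op}^2/(NT)\lesssim\varepsilon^2$. Moreover,
$$U^\top E_l/T=\sqrt N\,VW^\top E_l/T+V\Theta^\top\hat\Xi_{\cdot l}-V\Lambda^\top D^{-1}(E^\top F/T)S^{-1}F^\top E_l/T.$$
The bounded row sums of $\Xi$ give $\|\mathbb E[W^\top E_l]\|/T+\|\Xi_{\cdot l}\|_N\le CN^{-1/2}$. Up to $O_p(1)$ factors, the three terms are therefore at most $N^{-1/2}(N^{-1/2}+\nu_i)$, $\varepsilon(N^{-1/2}+\nu_i)$ and $T^{-1/2}\nu_i$.

(iii) We have
$$\bar S=(I+Z)S(I+Z)^\top+U^\top U/T+V,\qquad X^\top Y_l=(I+Z)F^\top Y_l+U^\top E_l,$$
and $\|F^\top Y_l/T\|\lesssim1+\nu_i$. Substitute these into the first line of (3.2), which is also the formula for OLS.

(iv) Put $\delta_l:=\lambda_l^{ols}-(I+Z)^\top\lambda_l^+$. By (iii), $\|\delta_l\|\lesssim\varepsilon(1+\nu_i)$ and $\|\lambda_l^+\|\lesssim1+\nu_i$. Since
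$$Y_l-X\lambda_l^+=(Y_l-F\lambda_l^{ols})+F\delta_l-U\lambda_l^+,$$
the difference $\sigma_i^{2,+}-\sigma_i^{2,ols}$ is the average over $l\in\{i,i'\}$ of
$$2R_{0,l}^\top\delta_l+\delta_l^\top S\delta_l-2E_l^\top U\lambda_l^+/T+\lambda_l^{+\top}(U^\top U/T+V)\lambda_l^+.$$
Each term obeys the stated bound. ∎

### A.4 Proof of Theorem 1

**Step 1: every iterate fits the common component.** Put $\chi_0:=F\Lambda_0^\top$. Rotate the start by $A_0$. The eigenvalues of $V^{(0)}$ are then of order $1/N$, and (3.1) together with $\|E\|_{op}^2=o_p(NT)$ gives $\|X^{(0)}-F\|^2=o_p(T)$. In the original coordinates this implies
$$\mathcal F(X^{(0)},V^{(0)};\Lambda_0A_0^{-1},D_0,M_0)\le\mathcal F_0(\chi_0,D_0)+o_p(N).\tag{A.4}$$
By coordinate descent, the right side bounds $\mathcal F$, and hence $\mathcal F_0$, after the first M-step and after every later half-step.

Let $\chi$ have rank at most 14, and let $D\in\mathcal D$. Expand the square in $\mathcal F_0$ and use $\operatorname{rank}(\chi-\chi_0)\le28$. Use also that $\log x+\sigma^2/x$ exceeds its minimum by at least $(x-\sigma^2)^2/C$ on $[1/C_0,C_0]$. This gives
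$$\mathcal F_0(\chi,D)-\mathcal F_0(\chi_0,D_0)\ge\frac{\|D-D_0\|^2}C+\frac{\|\chi-\chi_0\|^2}{CT}-\frac{C\|E\|_{op}\|\chi-\chi_0\|}T-C\sum_i\nu_i.$$
With Lemma 1, all these half-steps therefore satisfy $\|D-D_0\|_N=o_p(1)$ and $\|X\Lambda^\top-\chi_0\|^2=o_p(NT)$.

**Step 2: the rotation keeps its signs.** Write $X^{(p)}=FH_p^\top+U_p$ with $F^\top U_p=0$. For any $\Lambda$,
$$\|X^{(p)}\Lambda^\top-\chi_0\|^2=\|F(\Lambda H_p-\Lambda_0)^\top\|^2+\|U_p\Lambda^\top\|^2.$$
By Step 1, both $\Lambda^{(p+1)}H_p$ and $\Lambda^{(p+1)}H_{p+1}$ are within $o_p(1)$ of $\Lambda_0$ in $\|\cdot\|_N$, for all $p\ge0$. Hence $H_p^{-1}H_{p+1}=I+o_p(1)$.

For $p\ge1$, Lemma 2(ii) supplies $A_p\in\mathcal H$ with $A_p^{-1}H_p=I+o_p(1)$. The same relation holds for $A_0$ by Step 1. Thus $A_p^{-1}A_{p+1}=I+o_p(1)$. These matrices are triangular, so every $A_p$ lies in $\mathcal H_+$. After rotating iterate $p$ by $A_p$,
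$$\|\Lambda-\Lambda_0\|_N=o_p(1),\qquad\|X-F\|^2=o_p(T),\qquad\|V\|\lesssim1/N.\tag{A.5}$$
The last bound uses $V\le(\Lambda^\top D^{-1}\Lambda)^{-1}$.

**Step 3: limit points and their rotation.** Fix a sample for which these bounds hold. The inequality $\mathcal Q\ge\log|\Sigma|$ bounds the rotated matrix $A_p^{-1}M(\phi^{(p)})A_p^{-\top}$ uniformly in $p$. The term $\operatorname{tr}(M^{-1}X^\top X/T)$ in (3.4) bounds its inverse. In this matrix, adjacent global coordinates have correlation $\phi^{(p)}$. So $|\phi^{(p)}|$ stays away from one, $A_p^{-1}$ stays bounded, and the iterates remain in a compact set.

The EM map is continuous, and it strictly decreases $\mathcal Q$ except at fixed points. Limit points therefore exist and are fixed points.

A limit point inherits the bound (A.4). Steps 1 and 2 thus give it matrices $H_*$ and $A_*$ satisfying (A.5) and Lemma 2(ii). Since $H_p\to H_*$ along a subsequence, $A_*\in\mathcal H_+$.

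At a fixed point, the derivatives of $\mathcal F$ with respect to $X$, $V$, $\Lambda\in\mathcal L$ and $\varphi$ vanish. For $A\in\mathcal H_+$,
$$\mathcal F(XA^\top,AVA^\top;\Lambda A^{-1},D,M(\varphi))=J(A,\varphi;\bar S)+\text{constant}.$$
So $(I,\hat\phi^*)$ is a stationary point of $J(\cdot,\cdot;\bar S)$. From now on, rotate the fixed point by $A_*$. In the rotated coordinates,
$$(A_*,\hat\phi^*)\ \text{is a stationary point of}\ J(\cdot,\cdot;\bar S).\tag{A.6}$$
By (A.5), $\bar S\to M_0$ in probability. Lemma 3 gives $(A_*,\hat\phi^*)\to(I,\phi)$. Hence the rotated $M$ has a bounded inverse, and Lemma 4 applies.

**Step 4: the distance to OLS is of second order.** Let $\Pi$ be the orthogonal projection onto $\mathcal L$. The normal equations of the M-step and of OLS are
$$\Pi(Y^\top X/T-\Lambda\bar S)=0,\qquad\Pi R_0=0.$$
Substituting $X=F(I+Z)^\top+U$ gives
$$\Pi\big[(\Gamma+\Lambda Z)S(I+Z)^\top\big]=\Pi\big[R_0Z^\top+E^\top U/T-\Lambda(U^\top U/T+V)\big].$$
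Put $R:=\Gamma+\Lambda_0Z$. This identity and Lemma 4(i)–(ii) yield
$$\|\Pi(RS)\|_N\lesssim\varepsilon^2,\qquad\|\Lambda_0^\top D_0^{-1}R\|/N\lesssim\varepsilon^2.$$
Since $D_0^{-1}\Gamma\in\mathcal L$, we can add the two:
$$\begin{aligned}\|R\|_N^2\lesssim\frac{\operatorname{tr}(R^\top D_0^{-1}RS)}N&=\frac{\operatorname{tr}\big[(D_0^{-1}\Gamma)^\top\Pi(RS)\big]}N+\frac{\operatorname{tr}\big[Z^\top\Lambda_0^\top D_0^{-1}RS\big]}N\\&\lesssim\varepsilon^2(\|\Gamma\|_N+\|Z\|).\end{aligned}$$
On the other hand, Lemma 2 gives $\|Z\|\le2\operatorname{dist}(Z,\mathcal H)\le C\|R\|_N$, and so $\|\Gamma\|_N\le C\|R\|_N$ as well. Therefore
$$\|\Gamma\|_N+\|Z\|\lesssim\varepsilon^2.$$

Truncation only moves a variance towards its true value. Lemmas 1 and 4(iv) thus give
$$\|\Lambda-\Lambda_0\|_N+\|D-D_0\|_N\lesssim T^{-1/2}+\varepsilon^2.\tag{A.7}$$
So $\varepsilon\lesssim\rho+\varepsilon^2$. Since $\varepsilon=o_p(1)$, we conclude that $\varepsilon\lesssim\rho$.

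**Step 5: conclusion.** Part (iii) is (A.7). Lemma 4(iii) gives $\|\bar S-S\|\lesssim\rho^2$, so (A.6) and Lemma 3 give
$$\|A_*-A_T\|+|\hat\phi^*-\phi_T|\lesssim\rho^2.$$
This proves (ii). Undoing the rotation in Lemma 4(iii)–(iv), we obtain, before truncation,
$$\|\hat b_i^*-b_i^{ols}(A_T)\|+|\hat\sigma_i^{2,*}-\sigma_i^{2,ols}|\lesssim\rho(\rho+\nu_i)(1+\nu_i).$$
For fixed $i$ we have $\nu_i=O_p(T^{-1/2})$, and the truncation is inactive with probability tending to one. This proves (i).

Under the condition of (iv), Lemma 1(i) gives $\max_i\nu_i=o_p(1)$ and $\rho\max_i\nu_i\lesssim\Delta$, which yields the uniform bound. The stated orders of $\Delta$ follow from its definition. Moreover, $\max_l\|Y_l\|^2\lesssim T$. By (A.5) and (3.2), every untruncated update is then $\sigma_i^2+o_p(1)$, uniformly in $i$ and $p$. So the truncation never binds.

For the final statement, rotate by $A_0$ throughout. Suppose that an iterate has $\varepsilon\lesssim\rho$ and $\|\Gamma\|_N\lesssim\delta+\rho^2$, as the start does. Lemma 4(i) gives $\|Z\|\lesssim\delta+\rho^2$. Lemma 4(iii)–(iv) and the Lipschitz property of (3.3) then give the claimed bounds for the next iterate. That iterate satisfies the same two hypotheses, and $M(\varphi)^{-1}$ is bounded for all $|\varphi|<1$. Induction on $p$ finishes the proof. ∎

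### A.5 Proof of Theorem 2

The remainders in Theorem 1(i)–(ii) are $o_p(T^{-1/2})$. Part (ii) therefore follows from Lemma 1(iii) and the central limit theorem.

For part (i),
$$\hat b_i^*-b_i=(b_i^{ols}-b_i)-(K_k(A_T)-I)^\top b_i+o_p(T^{-1/2}).$$
Let bars denote averages over the $2T$ closes of continent $k$, and let $\mathbf g_m:=(g_m,g_{m-1},g_{m-2})^\top$. By the proof of Lemma 3, up to $O_p(T^{-1})$,
$$u_k=-\Phi_3^{-1}\,\overline{\mathbf gc},\qquad d_k-1=-\tfrac12(\overline{c^2}-1),\qquad(\log a_1,\log a_2,\log a_3,\phi_T-\phi)^\top=-\frac{\mathcal J^{-1}}T\sum_t\mathbf s_t.$$
These three averages and the OLS error are jointly asymptotically normal, by the Cramér–Wold device. They are asymptotically uncorrelated, because $e$, $c$ and $g$ are independent and centred, and $\mathbf s_t$ depends on $g$ alone. After multiplication by $\sqrt T$, their asymptotic variances are $\frac12\Phi_3^{-1}$, $\frac18\operatorname{var}(c_m^2)$, $\mathcal T$ and $\mathcal V_i$. This proves (i) and the first claim of (iii).

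For the closed form, count subscripts from $6(t-1)$. Put $\xi_m:=\eta_mg_{m-1}$, $\zeta_m:=\eta_m^2-1$ and $G:=g_{-1}^2-1/(1-q)$. Differentiating the global part of $J/2$ gives
$$\begin{aligned}
\mathbf s_{t,1}&=\zeta_1+\zeta_4+\phi(\xi_1-\xi_2+\xi_4-\xi_5),\\
\mathbf s_{t,2}+\mathbf s_{t,3}&=(1-q)G+\zeta_0+\zeta_2+\zeta_3+\zeta_5+\zeta_6-\phi(\xi_1-\xi_2+\xi_4-\xi_5),\\
\mathbf s_{t,4}&=-\phi G-\textstyle\sum_{m=0}^6\xi_m.
\end{aligned}$$
In a sum over $t$, subscript 0 may be replaced by 6 at a cost of $O_p(1)$. Iterating $g_m^2=qg_{m-1}^2+2\phi\xi_m+\zeta_m+1$ six times shows that $G$ may likewise be replaced by $\sum_{m=1}^6\omega_m(2\phi\xi_m+\zeta_m)$. Hence
$$-\sum_t\ell\,\mathbf s_t=\sum_t\sum_{m=1}^6\Big[\{h_m+2q(5+2q)\omega_m\}\xi_m+\phi\Big\{(5+2q)\omega_m-\frac{n_m}{1-q}\Big\}\zeta_m\Big]+O_p(1).$$
For i.i.d. innovations, the $\xi_m$ and $\zeta_m$ are mutually uncorrelated martingale differences with variances $1/(1-q)$ and $\operatorname{var}(\eta_1^2)$. Dividing by the last entry of (A.3) gives the formula. ∎

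### A.6 Proof of Proposition 2

The returns are a function of $\mathcal Z:=(sg,c,e)$ that does not involve $s$. Put $s':=s+T^{-1/2}/8$. The laws of $\mathcal Z$ under $s$ and $s'$ differ only in the scale of a Gaussian vector of dimension at most $6T+2$. Their Kullback–Leibler divergence is at most
$$(6T+2)\Big\{\log\frac{s'}s+\frac{s^2}{2s'^2}-\frac12\Big\}\le(6T+2)\Big(\frac{s'}s-1\Big)^2\le\frac18.$$
By Pinsker's inequality, their total variation distance is at most $1/4$.

Let $\psi_s=\psi_s(\mathcal Z)$ be a target such that, for some $\epsilon>0$ and every $s$,
$$P_s\big(|\psi_{s'}-\psi_s|>2\epsilon T^{-1/2}\big)\to1.\tag{A.8}$$
For an estimator $\hat\psi$, put $p_T(s):=P_s(|\hat\psi-\psi_s|\le\epsilon T^{-1/2})$. The events defining $p_T(s)$ and $p_T(s')$ are asymptotically disjoint under $P_s$. Hence
$$p_T(s)+p_T(s')\le5/4+o(1).$$
Integrating over $s\in[1,2]$ gives $\limsup_T\int p_T\le5/8$. By Fatou's lemma, $\liminf_Tp_T(s)\le5/8$ on a set of positive measure. It remains to choose the targets.

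For (a), take $\psi_s=b^{ols}=s\tilde b$, where $\tilde b$ is the OLS coefficient on $sg_m$. This coefficient is a function of $\mathcal Z$ and tends to $b$ in probability. So (A.8) holds with $\epsilon=|b|/20$, whereas (a) would force $p_T(s)\to1$.

For (b), take $\psi_s=\phi^{ols}$. It solves (3.3) with the sample moments of $sg$ divided by $s^2$. For fixed $\mathcal Z$, implicit differentiation shows that its derivative in $s$ tends in probability, uniformly on $[s,s']$, to
$$-\frac{2\phi(1-\phi^2)}{s(7-5\phi^2)}\ne0.$$
So (A.8) holds for small $\epsilon$, whereas (b) would force $p_T(s)\to1$.

For (c), take $\psi_s=sb$ and $\epsilon=|b|/20$. Then (c) would give $\lim_Tp_T(s)\ge P(|N(0,1)|\le\sqrt2)>5/8$. ∎

### A.7 Proof of Proposition 1

We use the perturbation theorems of Davis and Kahan (1970) and Wedin (1972). If the operator norm of a perturbation is negligible relative to the gap separating a leading singular subspace, then the projection onto that subspace changes by $o(1)$.

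In each stacked return matrix, the signal has four singular values of order $\sqrt{NT}$, and the noise has operator norm $o_p(\sqrt{NT})$. So $P_m$ is within $o_p(1)$ of the projection onto the four series in $x_m,x_{m+3},\dots$.

The projections for $m$, $m+1$ and $m+2$ involve eight series, whose sample Gram matrix tends to $\operatorname{diag}(\Phi_5(\phi),I_3)>0$. Their ranges meet exactly in the line spanned by $(g_m,g_{m+3},\dots)$. The sum of the three therefore has a simple top eigenvalue 3, with a gap bounded away from zero. Hence $\hat g_m$ estimates $\pm\sqrt{1-\phi^2}\,g_m$ in mean square.

The regressions then recover the global loadings divided by $\pm\sqrt{1-\phi^2}$, with error $o_p(1)$ in $\|\cdot\|_N$. Their residuals equal the rank-one continental component plus a matrix of operator norm $o_p(\sqrt{NT})$. The first principal component thus recovers the continental loadings up to sign. Once the six signs are fixed, the start is consistent with $A_0=\operatorname{diag}(\sqrt{1-\phi^2}\,I_8,I_6)$. ∎
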